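\documentclass[11pt,leqno]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\cd}{\mathcal D}
\newcommand{\cc}{\mathcal C}
\newcommand{\ca}{\mathcal A}
\newcommand{\cl}{\mathcal L}
\newcommand{\chh}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\kk}{\mathbb K}
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

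\begin{document}

\title{\bf\Large The Exact Range of the Difference Characterization of Besov
and Triebel--Lizorkin Spaces on Spaces of Homogeneous Type
\footnotetext{2020 \emph{Mathematics Subject Classification}. Primary 46E36;
Secondary 46E35, 42B25, 30L99.\endgraf
\emph{Key words and phrases.} space of homogeneous type, Besov space,
Triebel--Lizorkin space, difference, Assouad dimension, Carleson family.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small{\bf Abstract}\quad This article determines, for each space $\cx$ of
homogeneous type, exactly when its Besov and Triebel--Lizorkin spaces of
positive smoothness are characterized by $L^u$ ball means of differences.
For $\dot F^s_{p,q}(\cx)$ with $p<\infty$, this happens if and only if
$$s>\max\{0,\ \omega_*(1/p-1/v),\ \omega_\circ(1/q-1/v)\},\qquad v:=\max\{u,1\};$$
for $\dot B^s_{p,q}(\cx)$ the last term is absent. Here $\omega_*$ is the
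Assouad dimension of the measure, and $\omega_\circ\le\omega_*$ is the doubling
exponent that remains after Carleson families of cubes are discarded.
Neither reverse doubling nor a lower bound of the measure is assumed,
and the inhomogeneous spaces are covered as well. For every $A_\infty$ weight
on $\rn$ one has $\omega_\circ=n$, although $\omega_*$ can be arbitrarily large.}
\end{minipage}
\end{center}

\section{Introduction}

Differences measure the smoothness of a function through its values alone.
They are therefore a natural tool on the spaces of homogeneous type of
Coifman and Weiss \cite{cw}, where only distances and volumes are available.
We first fix this setting.

\begin{definition}
A \emph{quasi-metric} on a set $\cx$ is a symmetric function
$d:\cx\times\cx\to[0,\infty)$ that vanishes exactly on the diagonal and
satisfies $d(x,z)\le A_0[d(x,y)+d(y,z)]$ for a fixed $A_0\ge1$. Write
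$B(x,r):=\{y:d(x,y)<r\}$. With a measure $\mu$, the triple $(\cx,d,\mu)$ is a
\emph{space of homogeneous type} if
$0<\mu(B(x,2r))\le C_{(\mu)}\mu(B(x,r))<\infty$ for all $x$ and $r>0$.
Its \emph{upper dimension} is $\omega:=\log_2C_{(\mu)}$.
\end{definition}

We adopt the usual standing conventions of this theory (see
\cite[Section 2]{awyy}): the balls centered at a point form a basis of its open
neighborhoods, $\mu$ is Borel regular, and points have measure zero.

The \emph{ball means of differences} of a function $f$ are
\begin{equation}\label{delta}
\Delta_k^uf(x):=\left[\frac1{\mu(B(x,\widetilde C\delta^k))}
\int_{B(x,\widetilde C\delta^k)}|f(x)-f(y)|^u\,d\mu(y)\right]^{1/u},
\end{equation}
where $u\in(0,\infty]$, $\widetilde C>0$ is any fixed constant, and
$\delta\in(0,1)$ is the parameter of the dyadic cubes. Put $p_*:=p$ for Besov
spaces and $p_*:=\min\{p,q\}$ for Triebel--Lizorkin spaces. On $\rn$, these means
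characterize both scales when $s<1$ and
\begin{equation}\label{old}
s>n\left(\frac1{p_*}-\frac1{\max\{u,1\}}\right)_+;
\end{equation}
see \cite[Section 1.11.9]{t06}. Christ and Seeger \cite{cs} proved that, for
$u=\infty$, the dependence on $q$ cannot be removed. Further Euclidean necessary
conditions, and open questions about them, can be found in \cite{hov,hw}.

M\"uller and Yang \cite{my} obtained difference characterizations on spaces
with a reverse doubling measure. Wang, He, Yang and Yuan
\cite[Theorems 4.13 and 5.8]{whyy} removed reverse doubling. Their theorems
cover Besov spaces with $p\ge1$ and $u\in\{1,p\}$, and Triebel--Lizorkin spaces
with $p,q>1$ and $u=1$. For $p\le1$ they proved one inclusion under a lower
bound such as $\mu(B(x,r))\gtrsim r^\omega$.

Two other works reach further. On doubling metric spaces, Gogatishvili, Koskela
and Zhou \cite[Theorems 2.1 and 3.1]{gkz} characterized the Haj\l asz spaces of
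\cite{kyz} by the means \eqref{delta} for $u<p_*$, and by $L^u$ oscillations for
$s>\omega(1/p_*-1/u)_+$. They also gave Euclidean counterexamples below the
critical smoothness in the Besov case. Alvarado, Wang, Yang and Yuan
\cite[Theorem 2.16 of the arXiv version]{awyy} identified the Haj\l asz spaces with
Besov and Triebel--Lizorkin spaces when $p_*>\omega/(\omega+s)$, again under the
lower bound. Taken together, these results lead to the sufficient
condition \eqref{old} with $\omega$ in place of $n$. They do not say
what the true range is on a given space.

This article finds that range. We attach two numbers
$\omega_\circ\le\omega_*\le\omega$ to $\cx$ (Definition \ref{dim}) and set
\begin{equation}\label{sigma}
\sigma(u):=\begin{cases}
\max\left\{0,\ \omega_*\left(\frac1p-\frac1u\right)\right\}
&\text{for Besov spaces},\\[4pt]
\max\left\{0,\ \omega_*\left(\frac1p-\frac1u\right),\
\omega_\circ\left(\frac1q-\frac1u\right)\right\}
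&\text{for Triebel--Lizorkin spaces}.
\end{cases}
\end{equation}
Theorem \ref{main} states that \emph{the difference characterization holds if and
only if $s>\sigma(\max\{u,1\})$}. It improves on the results above in three ways.
\begin{itemize}
\item The condition is necessary on every individual space, including at
the critical value of $s$.
\item The sufficient range is larger, because $q$ is paired with $\omega_\circ$
and not with the doubling dimension. On $(\mathbb R,|x|^3\,dx)$ with $p=u=4$ and
$q=2$, the earlier condition admits no $s<1$, while the exact one is $s>1/4$.
\item No lower bound of the measure is needed.
\end{itemize}
Corollary \ref{haj} gives the exact range of the homogeneous Haj\l asz
characterization as well. As in \cite{whyy}, the smoothness is less than the
H\"older exponent $\eta$ of the space, and $p,q$ lie in the range where the spaces
of \cite{whhy} are defined. Triebel--Lizorkin spaces with $p=\infty$ are not treated.

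The proof reduces the problem to the spectral radius of one averaging operator
on dyadic sequences. It uses several known ideas. Decompositions into
H\"older pieces without moment conditions are in the spirit of Hedberg and
Netrusov \cite{hn}, and the sequence $a^*$ below comes from Frazier and Jawerth
\cite{fj}. Discarding Carleson families is a standard device of David and Semmes
\cite{ds}. The lower bound involving $\omega_\circ$ superposes many sparse scales,
as Christ and Seeger \cite{cs} do. The critical value is excluded by a version
of Datko's argument for semigroups \cite{da}. To the best of our knowledge, the
dimension $\omega_\circ$ and the formula \eqref{sigma} are new.

The article is organized as follows. Section \ref{s2} collects the tools we quote.
Section \ref{s3} defines the function spaces and the two dimensions.
Section \ref{s4} studies the averaging operators. Section \ref{s5} proves the
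main theorem, and Section \ref{s6} computes the dimensions in examples.

We end with some notation. We write $A\ls B$ if $A\le CB$ with $C$ independent of
the functions, points, cubes and levels involved, and $A\sim B$ if $A\ls B\ls A$.
Let $t_+:=\max\{t,0\}$ and
$\av g{E,u}:=[\mu(E)^{-1}\int_E|g|^u\,d\mu]^{1/u}$, with the essential supremum
if $u=\infty$. The centered Hardy--Littlewood maximal operator is $M$, and
$M_rg:=[M(|g|^r)]^{1/r}$. A point $x_0\in\cx$ is fixed throughout.

\section{Preliminaries}\label{s2}

We treat two settings at once. In the \emph{homogeneous} one, $\mu(\cx)=\infty$,
the set of levels is $\kk:=\zz$, and functions are taken modulo constants. In the
\emph{inhomogeneous} one, $\kk:=\{0,1,2,\dots\}$ and $\mu(\cx)$ may be finite.

By \cite[Theorem 2.2]{hk}, there are $\delta\in(0,1)$ and nested countable
partitions $\cd_k$ of $\cx$ into \emph{cubes} such that each $I\in\cd_k$ satisfies
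$B(z_I,c\delta^k)\subset I\subset B(z_I,C\delta^k)$ for some $z_I$. Let $\cd$ be
the disjoint union of the $\cd_k$, $k\in\kk$. Thus cubes of different levels are
regarded as different even if they coincide as sets. For $I\in\cd_k$, let
$\ch_n(I):=\{J\in\cd_{k+n}:J\subset I\}$, and write $J\preceq I$ if $J\in\ch_n(I)$
for some $n\ge0$. Put $E_k^ug:=\sum_{I\in\cd_k}\av g{I,u}\one_I$.

Let $\eta\in(0,1)$ be the H\"older exponent of the construction of Auscher and
Hyt\"onen \cite{ah}. If $d$ is a metric, $\eta$ may be taken arbitrarily close to $1$
\cite{ht}. By \cite[Corollary 4.2]{ah}, for each ball $B(x,r)$ there is a function
between $\one_{B(x,r)}$ and $\one_{B(x,2A_0r)}$ with $\eta$-H\"older seminorm
$\ls r^{-\eta}$. Hence, for $I\in\cd_k$, there are functions with
\begin{equation}\label{bump}
\one_{B_I}\le\phi_I\le\one_I\le\varphi_I\le\one_{B(z_I,C\delta^k)},
\qquad B_I:=B(z_I,c\delta^k/(2A_0)),
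\end{equation}
and with $\eta$-H\"older seminorms $\ls\delta^{-k\eta}$. The functions
$\chi_I:=\varphi_I/\sum_{J\in\cd_k}\varphi_J$ form a partition of unity of bounded
overlap with the same H\"older bound. We denote by $C_b^\eta$ the space of
$\eta$-H\"older functions with bounded support.

For $\theta>0$ let
$$R_\theta(x,y;k):=\frac1{\mu(B(x,\delta^k+d(x,y)))}
\left[\frac{\delta^k}{\delta^k+d(x,y)}\right]^\theta.$$
The doubling condition gives the following facts, which we use freely.
The kernel $R_\theta$ is symmetric up to constants, and
$\int R_\theta(x,y;k)\,d\mu(y)\ls1$. Moving $x$ or $y$ by $O(\delta^k)$ changes
$R_\theta(x,y;k)$ by a bounded factor. If $l\ge k$ and $d(x,y)\gtrsim\delta^k$, then
$R_\theta(x,y;l)\sim\delta^{(l-k)\theta}R_\theta(x,y;k)$.

Fix $\beta,\gamma\in(0,\eta)$ and put $\kappa:=\min\{\beta,\gamma\}$.
\emph{Test functions} are the elements of the space
$\mathring{\mathcal G}_0^\eta(\beta,\gamma)$ (homogeneous setting) or
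$\mathcal G_0^\eta(\beta,\gamma)$ (inhomogeneous setting) of \cite[Section 2]{whyy},
and \emph{distributions} are the elements of its dual. A test function is dominated
by a multiple of $R_\kappa(x_0,\cdot;0)$. In the homogeneous setting it has integral
zero. Subject to this last condition, every function in $C_b^\eta$ is a test function.

Let $\{Q_k\}_{k\in\kk}$ be an approximation of the identity with exponential decay,
homogeneous or inhomogeneous as appropriate \cite[Definitions 2.4 and 2.8]{whyy}.
Each $Q_k(x,\cdot)$ is a test function. By \cite[Lemma 2.5]{whyy},
\begin{equation}\label{Q}
|Q_k(x,y)|\ls R_\kappa(x,y;k),\qquad
|Q_k(x,y)-Q_k(x,y')|\ls\left[\frac{d(y,y')}{\delta^k}\right]^\eta R_\kappa(x,y;k)
\end{equation}
whenever $d(y,y')\ls\delta^k$. Moreover, $\int Q_k(x,y)\,d\mu(y)=0$, except for
$k=0$ in the inhomogeneous setting.

We need the discrete Calder\'on formulae of \cite{hlyy}, as stated in
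\cite[Lemmas 2.7 and 2.10]{whyy}. They involve an integer $j_0\ge1$ and, in the
inhomogeneous setting, an integer $N\ge1$. In the homogeneous setting put $N:=-\infty$.

\begin{lemma}\label{crf}
Choose points $y_J\in J$ for all $l\in\kk$ and $J\in\cd_{l+j_0}$. Then there are
functions $m_J$ such that each distribution $f$ satisfies
$$f=\sum_{l\in\kk}\sum_{J\in\cd_{l+j_0}}\mu(J)\,c_J\,m_J$$
in the sense of distributions. Here $c_J=Q_lf(y_J)$ if $l>N$, and $c_J$ is the mean
of $Q_lf$ over $J$ if $l\le N$. With constants independent of the chosen points,
$$|m_J(x)|\ls R_\kappa(x,y_J;l),\qquad
|m_J(x)-m_J(x')|\ls\left[\frac{d(x,x')}{\delta^l}\right]^\kappa R_\kappa(x,y_J;l)$$
for $d(x,x')\le\delta^l$. If $l>N$, then $\int m_J\,d\mu=0$.
\end{lemma}

Part (i) of the next lemma is the Fefferman--Stein inequality
\cite[Theorem 1.2]{gly}. Part (ii) is \cite[Lemma 5.3]{hmy}; see also
\cite[Lemma 4.10]{whyy}.

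\begin{lemma}\label{max}
{\rm(i)} If $0<r<\min\{p,q\}$ and $p<\infty$, then $\{g_k\}\mapsto\{M_rg_k\}$ is bounded
on $L^p(\ell^q)$.

{\rm(ii)} If $\omega/(\omega+\theta)<r\le1$ and $g\ge0$ is constant on each cube of
$\cd_k$, then $\int R_\theta(x,y;k)g(y)\,d\mu(y)\ls M_rg(x)$.
\end{lemma}

\section{Function spaces and two dimensions of the measure}\label{s3}

From now on $s\in(0,\kappa)$ and $p,q\in(0,\infty]$. For a sequence
$g=\{g_k\}_{k\in\kk}$ of functions, put
$$\|g\|:=\begin{cases}
\|\{\delta^{-ks}g_k\}_k\|_{\ell^q(L^p(\cx))}&\text{in the \emph{$B$-case}},\\
\|\{\delta^{-ks}g_k\}_k\|_{L^p(\cx;\ell^q)}&\text{in the \emph{$F$-case}, where }p<\infty.
\end{cases}$$
Recall that $p_*=p$ in the $B$-case and $p_*=\min\{p,q\}$ in the $F$-case. We call
$(p,q)$ \emph{admissible} if $p_*>\omega/(\omega+\kappa)$. For $s\in(0,\kappa)$, this is
the whole range in which the following spaces are defined in \cite{whhy,whyy}.

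\begin{definition}
Let $(p,q)$ be admissible. For a distribution $f$, let $G_kf:=|Q_kf|$ if $k>N$, and
$G_kf:=E^1_{k+j_0}(Q_kf)$ if $k\le N$. The space $\ca$ consists of all $f$ with
$\|f\|_\ca:=\|\{G_kf\}_k\|<\infty$.
\end{definition}

Thus $\ca$ is $\dot B^s_{p,q}(\cx)$ or $\dot F^s_{p,q}(\cx)$ in the homogeneous
setting. In the inhomogeneous setting it is $B^s_{p,q}(\cx)$ or $F^s_{p,q}(\cx)$,
with a quasi-norm equivalent to that of \cite[Definition 3.2]{whyy}.

\begin{definition}
Let $u\in(0,\infty]$. The \emph{Lipschitz-type space} $\cl^u$ consists of all
measurable, almost everywhere finite functions $f$ for which
$\|f\|_{\cl^u}:=\|\{\Delta_k^uf\}_k\|$ is finite. In the inhomogeneous setting the
term $\|f\|_{L^p(\cx)}$ is added to this quasi-norm.
\end{definition}

In the notation of \cite{whyy}, the homogeneous $F$-case gives
$\dot L_t(s,p,q,u;\cx)$. The homogeneous $B$-case gives $\dot L(s,p,q;\cx)$ for $u=p$
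and $\dot L_b(s,p,q;\cx)$ for $u=1$. The inhomogeneous spaces in
\cite[Theorem 5.8]{whyy} arise in the same way, by \cite[Proposition 3.10]{whyy}.

A family $\cc\subset\cd$ is a \emph{Carleson family} if
$\sup_{I\in\cd}\mu(I)^{-1}\sum_{J\in\cc,\,J\preceq I}\mu(J)<\infty$.

\begin{definition}\label{dim}
For $n\in\nn$ and $I\in\cd$, let $\Lambda_n(I):=\max_{J\in\ch_n(I)}\mu(I)/\mu(J)$. Put
$$\Lambda_n:=\sup_{I\in\cd}\Lambda_n(I),\qquad
\Lambda_n^\circ:=\inf\left\{A\ge1:\ \{I\in\cd:\Lambda_n(I)>A\}
\text{ is a Carleson family}\right\},$$
and define
$$\omega_*:=\lim_{n\to\infty}\frac{\log\Lambda_n}{n\log(1/\delta)},\qquad
\omega_\circ:=\lim_{n\to\infty}\frac{\log\Lambda_n^\circ}{n\log(1/\delta)}.$$
\end{definition}

Since $\Lambda_n\sim\sup_{x\in\cx,\,k\in\kk}\mu(B(x,\delta^k))/\mu(B(x,\delta^{k+n}))$,
the number $\omega_*$ is the infimum of all $t$ for which
$\mu(B(x,\lambda r))\ls\lambda^t\mu(B(x,r))$ for $\lambda\ge1$. This is the Assouad, or
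upper regularity, dimension of $\mu$; see \cite{fh}. In the inhomogeneous setting
only radii $\lambda r\le1$ count, so both dimensions are then local ones.

\begin{lemma}\label{dimlem}
Both limits exist, $0\le\omega_\circ\le\omega_*\le\omega$, and
$\Lambda_n\ge\delta^{-n\omega_*}$ and $\Lambda_n^\circ\ge\delta^{-n\omega_\circ}$ for
every $n$. Neither dimension depends on the system of cubes.
\end{lemma}

\begin{proof}
Clearly $1\le\Lambda_n^\circ\le\Lambda_n\ls\delta^{-n\omega}$ and
$\Lambda_{m+n}\le\Lambda_m\Lambda_n$. Let $A>\Lambda_m^\circ$ and $A'>\Lambda_n^\circ$.
If $\Lambda_{m+n}(I)>AA'$, then either $\Lambda_m(I)>A$, or some $J\in\ch_m(I)$ has
$\Lambda_n(J)>A'$. Each alternative defines a Carleson family of cubes $I$; for the
second one, use $\mu(I)\le\Lambda_m\mu(J)$. Hence
$\Lambda^\circ_{m+n}\le\Lambda^\circ_m\Lambda^\circ_n$. By Fekete's lemma, the limits exist
and equal the corresponding infima. This proves the first sentence.

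We have already described $\omega_*$ without cubes. Let $\cd'$ be another system,
with parameter $\delta'$, and choose $n'$ with $(\delta')^{n'}\sim\delta^n$. For
$I\in\cd_k$, take $J\in\ch_n(I)$ of least measure. Let $I'\in\cd'$ be the cube
containing $z_J$ at the level whose side length is closest to $\delta^k$. By doubling,
$\Lambda_n(I)\ls\Lambda'_{n'}(I')$ and $\mu(I)\sim\mu(I')$. The map $I\mapsto I'$ has
bounded multiplicity. It sends the descendants of a cube $I_0$ to descendants of
boundedly many cubes of measure $\sim\mu(I_0)$. So preimages of Carleson families
are Carleson, and $\Lambda_n^\circ\ls(\Lambda')^\circ_{n'}$. By symmetry, the two values
of $\omega_\circ$ agree.
\end{proof}

\section{Averaging operators on step sequences}\label{s4}

A \emph{step sequence} is a sequence $a=\{a_k\}_{k\in\kk}$ of non-negative functions
such that $a_k$ takes a constant value $a(I)$ on each $I\in\cd_k$. It is \emph{finite}
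if $a(I)=0$ for all but finitely many cubes. Define
$$(T_n^ua)_k:=E_k^ua_{k+n},\qquad
(U_{u,v}a)_k:=E_k^u\Big[\Big(\sum_{l>k}a_l^v\Big)^{1/v}\Big].$$
Then $T_m^uT_n^u=T_{m+n}^u$. Operator norms are taken over step sequences with respect
to $\|\cdot\|$. We often use that, for non-negative sequences and $0<\rho\le\min\{1,p,q\}$,
\begin{equation}\label{tri}
\Big\|\Big(\sum_j[g^{(j)}]^\rho\Big)^{1/\rho}\Big\|^\rho\le\sum_j\|g^{(j)}\|^\rho,
\qquad \|\{g_{k+j}\}_k\|\le\delta^{js}\|g\|,
\end{equation}
where terms with index outside $\kk$ are zero. The two propositions of this section
hold for all $p,q$, with $\sigma(u)$ as in \eqref{sigma}.

\begin{proposition}\label{growth}
Let $u\in(0,\infty]$ and $\varepsilon>0$. Then, for all $n\in\nn$,
$$\delta^{n[s-\sigma(u)]}\le\|T_n^u\|\le C_\varepsilon\,\delta^{n[s-\sigma(u)-\varepsilon]}.$$
\end{proposition}

\begin{proposition}\label{open}
Let $u\in(0,\infty]$ and $v\in[1,\infty)$. If $s>\sigma(u)$, then $U_{u,v}$ is bounded.
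Conversely, if $\|U_{u,v}a\|\ls\|a\|$ for all finite step sequences $a$, then $s>\sigma(u)$.
\end{proposition}

To prove Proposition \ref{growth}, we need two lemmas for the $F$-case with $q<p$.
In them and in the proof of that proposition we use the quasi-norm with $s=0$. We
denote by $\tau_n$ the corresponding norm of $T_n:=T_n^u$, so that the norm in
Proposition \ref{growth} is $\delta^{ns}\tau_n$.

\begin{lemma}\label{car}
Let $q<p<\infty$ and let $\cc$ be a Carleson family. Every step sequence $a$ that
vanishes outside $\cc$ satisfies $\|a\|_{L^p(\ell^q)}\le C_\cc\|a\|_{\ell^p(L^p)}$.
\end{lemma}

\begin{proof}
Let $t:=p/q$, let $t'$ be its conjugate exponent, and let $0\le g\in L^{t'}(\cx)$.
H\"older's inequality and the dyadic Carleson embedding theorem give
$$\int g\sum_{I\in\cc}a(I)^q\one_I\,d\mu
\le\Big[\sum_{I\in\cc}\mu(I)a(I)^p\Big]^{1/t}
\Big[\sum_{I\in\cc}\mu(I)\av g{I,1}^{t'}\Big]^{1/t'}
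\ls\|a\|_{\ell^p(L^p)}^q\|g\|_{L^{t'}}.$$
The claim follows by duality.
\end{proof}

\begin{lemma}\label{low}
In the $F$-case with $q<\min\{p,u\}$, one has $\tau_n\ge(\Lambda_n^\circ)^{1/q-1/u}$.
\end{lemma}

\begin{proof}
Testing on $a_{k+n}=\one_I$ with $I\in\cd_k$ shows that $\tau_n\ge1$. So we may fix
$A$ with $1\le A<\Lambda_n^\circ$. The cubes with $\lambda_I:=\Lambda_n(I)>A$ do not form a
Carleson family. Hence, for any $L>1$, there are a cube $I_0$ and a finite family
$\mathcal F$ of such cubes $I\preceq I_0$ with $\sum_{I\in\mathcal F}\mu(I)\ge L\mu(I_0)$.
For $I\in\mathcal F$, choose $J(I)\in\ch_n(I)$ with $\mu(I)=\lambda_I\mu(J(I))$. Let
$a(J(I)):=\lambda_I^{1/q}$, and let $a$ vanish on all other cubes.

Put $t:=p/q>1$ and $h:=\sum_{I\in\mathcal F}\one_I$. Normalize $\mu$ so that $\mu(I_0)=1$.
Then $\|h\|_{L^t}\ge\|h\|_{L^1}\ge L$. Since $(T_na)(I)=\lambda_I^{1/q-1/u}$ for
$I\in\mathcal F$, we have
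$$\|T_na\|^q\ge A^{1-q/u}\|h\|_{L^t},\qquad
\|a\|^q=\Big\|h+\sum_kd_k\Big\|_{L^t},\qquad
d_k:=\sum_{I\in\mathcal F\cap\cd_k}\left(\lambda_I\one_{J(I)}-\one_I\right).$$
The function $d_k$ is constant on the cubes of $\cd_{k+n}$ and has mean zero on those of
$\cd_k$. Thus the $d_k$ with $k$ in one residue class modulo $n$ are martingale
differences. Also $\sum_kd_k^2\le\Lambda_n^2h$. Burkholder's square function inequality
\cite{bur} gives
$$\Big\|\sum_kd_k\Big\|_{L^t}\le C_tn\Lambda_n\|h^{1/2}\|_{L^t}
\le C_tn\Lambda_n\|h\|_{L^t}^{1/2}\le C_tn\Lambda_nL^{-1/2}\|h\|_{L^t}.$$
Therefore $\tau_n^q\ge A^{1-q/u}/(1+C_tn\Lambda_nL^{-1/2})$. Let $L\to\infty$ and then
$A\to\Lambda_n^\circ$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
We start with the lower bound. As above, $\tau_n\ge1$. Testing on $a_{k+n}=\one_J$ with
$J\in\ch_n(I)$ gives $\tau_n\ge[\mu(I)/\mu(J)]^{1/p-1/u}$. Hence
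$\tau_n\ge\Lambda_n^{(1/p-1/u)_+}$. The term of $\sigma(u)$ containing $\omega_\circ$ can exceed
the other two only if $q<\min\{p,u\}$, and then Lemma \ref{low} applies. By Lemma
\ref{dimlem}, we get $\tau_n\ge\delta^{-n\sigma(u)}$.

For the upper bound, let $I\in\cd_k$ and $r\in(0,\infty]$. We have
$\max_Ia_{k+n}\le\Lambda_n(I)^{1/r}\av{a_{k+n}}{I,r}$. Together with H\"older's inequality,
this yields
\begin{equation}\label{rh}
(T_na)(I)\le\Lambda_n(I)^{(1/r-1/u)_+}\av{a_{k+n}}{I,r}.
\end{equation}
Taking $r=p$, we obtain
\begin{equation}\label{lp}
\|(T_na)_k\|_{L^p}\le\Lambda_n^{(1/p-1/u)_+}\|a_{k+n}\|_{L^p},
\end{equation}
which settles the $B$-case.

In the $F$-case take $r<p_*$. Since $E_k^rg\ls M_rg$, \eqref{rh} and Lemma \ref{max}(i) give
$\tau_n\le C_r\Lambda_n^{(1/r-1/u)_+}$. Thus $\tau_n$ is finite and submultiplicative, and
$\tau:=\lim_n\tau_n^{1/n}$ exists. We must show that $\tau\le\delta^{-\sigma(u)}$. Letting
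$r\to p_*$ does this if $p\le q$ or $u\le q$.

It remains to consider $q<\min\{p,u\}$. Fix $r<q$, $m\in\nn$ and $A>\Lambda_m^\circ$, and let
$\cc$ be the Carleson family $\{I:\Lambda_m(I)>A\}$. For a step sequence $b$, let
$\one_\cc b$ agree with $b$ on the cubes of $\cc$ and vanish on the others. Put
$Wa:=T_ma-\one_\cc T_ma$. By \eqref{rh} and Lemma \ref{max}(i),
$$\|W\|\le C_rA^{1/r-1/u},$$
where $C_r$ does not depend on $m$ or $A$. By Lemma \ref{car}, \eqref{lp} and the inclusion
$L^p(\ell^q)\subset\ell^p(L^p)$, for all $j\in\nn$,
$$\|\one_\cc T_{mj}a\|\le C_\cc\Lambda_m^{j(1/p-1/u)_+}\|a\|.$$
Each $J\in\ch_{mn}(I)$ determines a chain $I=I_0,I_1,\dots,I_n=J$ with
$I_{i+1}\in\ch_m(I_i)$. Sort the cubes $J$ by the first $i<n$ for which $I_i\in\cc$, with one
more class for those having no such $i$. This splits the average defining
$(T_{mn}a)(I)$ into $n+1$ parts, and shows that
$$T_{mn}a\le(n+1)^{1/u}\Big[W^na+\sum_{i=0}^{n-1}W^i\left(\one_\cc T_{m(n-i)}a\right)\Big].$$
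The constant $C_\cc$ occurs only once in the estimate of each summand. So \eqref{tri} gives
$$\tau_{mn}\le(1+C_\cc)(n+1)^{1/u+1/\rho}
\max\left\{C_rA^{1/r-1/u},\ \Lambda_m^{(1/p-1/u)_+}\right\}^n.$$
Take $(mn)$th roots, and let $n\to\infty$ and then $A\to\Lambda_m^\circ$. We find
$$\tau\le\max\left\{C_r(\Lambda_m^\circ)^{1/r-1/u},\ \Lambda_m^{(1/p-1/u)_+}\right\}^{1/m}.$$
Finally, let $m\to\infty$ and then $r\to q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{open}]
For $\rho\le\min\{1,p,q,u\}$ we have $U_{u,v}a\le[\sum_{n\ge1}(T_n^ua)^\rho]^{1/\rho}$. The
first assertion therefore follows from \eqref{tri} and Proposition \ref{growth}.

For the converse, note that $U:=U_{u,v}$ decreases when $v$ increases. So we may assume
$v\ge u$ if $u<\infty$. By monotone convergence, $U$ is bounded on all step sequences.
For $0<j<n$ we have $(Ua)_{k+j}\ge E_{k+j}^ua_{k+n}$. Hence
$$(U^2a)_k\ge E_k^u\Big[\Big(\sum_{j=1}^{n-1}\left(E_{k+j}^ua_{k+n}\right)^v\Big)^{1/v}\Big]
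\ge(n-1)^{1/v}E_k^ua_{k+n}.$$
If $u<\infty$, the last step uses Minkowski's inequality and $E_k^uE_{k+j}^u=E_k^u$. If
$u=\infty$, it uses $E^\infty_{k+j}a_{k+n}\ge a_{k+n}$. Thus
$\|T_n^u\|\le(n-1)^{-1/v}\|U\|^2<1$ for large $n$. The lower bound in Proposition
\ref{growth} now forces $s>\sigma(u)$.
\end{proof}

\section{Relations with Besov and Triebel--Lizorkin spaces}\label{s5}

We compare both $\cl^u$ and $\ca$ with one auxiliary space.

\begin{definition}
A sequence $\{f_l\}_{l\in\kk}$ of functions is \emph{dominated} by a step sequence $a$ if
$$|f_l(x)|\le a_l(x),\qquad
|f_l(x)-f_l(y)|\le[d(x,y)/\delta^l]^\kappa a_l(x)\quad\text{whenever } d(x,y)\le\delta^l.$$
Its \emph{sum} is $\sum_l(f_l-e_l)$, where $e_l:=f_l(x_0)$ for $l<0$ and $e_l:=0$ for $l\ge0$.
The space $\chh$ consists of all such sums $f$ with $\|a\|<\infty$, and $\|f\|_\chh$ is the
infimum of $\|a\|$ over all representations. We write $f_{>k}:=\sum_{l>k}f_l$.
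\end{definition}

The sum converges absolutely almost everywhere. Indeed, $\sum_{l\ge0}a_l\in L^p(\cx)$ by
\eqref{tri}. For the negative levels, use $\kappa>s$ and
\begin{equation}\label{neg}
a_l(x_0)\le\delta^{ls}\mu(I_0)^{-1/p}\|a\|\qquad(l\le0),
\end{equation}
where $I_0\in\cd_0$ contains $x_0$.

An equality of spaces always includes equivalence of the quasi-norms. When one side is
$\ca$, it means that every function in the other space is integrable against all test
functions, and that $\ca$ is the set of the resulting distributions. Inequalities
``on $C_b^\eta$'' are understood in $[0,\infty]$.

\begin{proposition}\label{LH}
Let $u\in(0,\infty]$ and let $p,q$ be arbitrary.
\begin{enumerate}
\item[\rm(i)] $\cl^u\subset\chh$ and $\|f\|_\chh\ls\|f\|_{\cl^u}$.
\item[\rm(ii)] If $s>\sigma(u)$, then $\cl^u=\chh$.
\item[\rm(iii)] If $\|f\|_{\cl^u}\ls\|f\|_\chh$ on $C_b^\eta$, then $s>\sigma(u)$.
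\end{enumerate}
\end{proposition}

\begin{proposition}\label{AH}
Let $(p,q)$ be admissible.
\begin{enumerate}
\item[\rm(i)] If $s>\sigma(1)$, then $\ca=\chh$.
\item[\rm(ii)] If $\|f\|_\ca\ls\|f\|_\chh$ on $C_b^\eta$, then $s>\sigma(1)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{AL}
Let $(p,q)$ be admissible and $u\in(0,\infty]$. If $\|f\|_{\cl^u}\ls\|f\|_\ca$ on
$C_b^\eta$, then $s>\sigma(u)$.
\end{proposition}

To prove these propositions, we need some notation and three lemmas. Fix
$\theta\in(s,\kappa)$. If $(p,q)$ is admissible, we also require
$p_*>\omega/(\omega+\theta)$. For a step sequence $a$ and $I\in\cd_k$, put
\begin{gather*}
(Sa)_k:=\sum_{l\le k}\delta^{(k-l)\theta}a_l+\sum_{l>k}a_l,\qquad
a^*(I):=\int R_\theta(z_I,y;k)a_k(y)\,d\mu(y),\\
(\cn a)(I):=\max\{a(J):\ J\in\cd_k,\ d(z_I,z_J)\le C\delta^k\}.
\end{gather*}
The constant in $\cn$ may grow from one occurrence to the next. The operator $S$ is
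bounded by \eqref{tri}, also on sequences that are not step sequences. The operator $\cn$
is bounded because $(\cn a)_k\ls M_ra_k$ for every $r>0$. We have $a\ls a^*$. For admissible
$(p,q)$, Lemma \ref{max} gives $\|a^*\|\ls\|a\|$.

Choose $k_0\in\nn$ so large that $I\subset B(x,\widetilde C\delta^{k-k_0})$ whenever
$I\in\cd_k$ and $d(x,z_I)\le C_1\delta^k$. Here $C_1$ is a sufficiently large geometric constant.
For such $x$ and $I$, and for $k-k_0\in\kk$, doubling gives
\begin{equation}\label{cube}
\av{f-f(x)}{I,u}\ls\Delta_{k-k_0}^uf(x).
\end{equation}

\begin{lemma}\label{key}
Let $f$ be the sum of a sequence dominated by $a$, with $\|a\|<\infty$. For $x,y$ outside
a null set with $d(x,y)\ls\delta^k$,
\begin{equation}\label{keyeq}
|f(y)-f(x)-f_{>k}(y)|\ls(S\cn a)_k(x).
\end{equation}
Moreover, for $0<t\le u\le\infty$,
\begin{equation}\label{tail}
\|\{E_k^tf_{>k}\}_k\|\ls\|a\|+\|f\|_{\cl^u}.
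\end{equation}
\end{lemma}

\begin{proof}
The left side of \eqref{keyeq} is at most
$\sum_{l\le k}|f_l(y)-f_l(x)|+\sum_{l>k}a_l(x)$. Let $l\le k$. If $d(x,y)\le\delta^l$, the
H\"older condition gives $|f_l(y)-f_l(x)|\ls\delta^{(k-l)\theta}a_l(x)$. Otherwise $k-l$ is
bounded, and this difference is at most $2(\cn a)_l(x)$. This proves \eqref{keyeq}.

By \eqref{keyeq} and \eqref{cube}, we have $E_k^tf_{>k}\ls(S\cn a)_k+\Delta^u_{k-k_0}f$ almost
everywhere if $k-k_0\in\kk$. Only the levels $0\le k<k_0$ of the inhomogeneous setting
remain. A cube of such a level is a union of boundedly many cubes of $\cd_{k_0}$ of
comparable measure. So, for any $r<p_*$,
$$E_k^tf_{>k}\ls M_r(E_{k_0}^tf_{>k_0})+\sum_{l\le k_0}M_ra_l.$$
These two estimates give \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{LH}]
(i) Let $f\in\cl^u$ and $k-k_0\in\kk$. By \eqref{cube}, $f\in L^u(I)$ for each $I\in\cd_k$. Let
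$c_I$ minimize $c\mapsto\av{f-c}{I,u}$. Whenever $d(x,z_I)\le C_1\delta^k$,
\begin{equation}\label{cI}
|f(x)-c_I|\ls\av{f-f(x)}{I,u}+\av{f-c_I}{I,u}\le2\av{f-f(x)}{I,u}\ls\Delta^u_{k-k_0}f(x).
\end{equation}
Put $\Pi_kf:=\sum_{I\in\cd_k}c_I\chi_I$. Then $|f-\Pi_kf|\ls\Delta^u_{k-k_0}f$. This tends to zero
almost everywhere as $k\to\infty$, because $\sum_{k\ge0}\Delta_k^uf\in L^p(\cx)$.

Let $f_l:=\Pi_lf-\Pi_{l-1}f$ whenever $l-1-k_0\in\kk$. For any $I\in\cd_l$ and $x'\in I$,
$$f_l=\sum_{J\in\cd_l}[c_J-f(x')]\chi_J-\sum_{J\in\cd_{l-1}}[c_J-f(x')]\chi_J.$$
At points within distance $\delta^l$ of $I$, only boundedly many terms are nonzero, and
\eqref{cI} applies to each of them at $x'$. So $\{f_l\}$ is dominated by the step sequence
$$a(I):=C\inf_{x'\in I}\left[\Delta^u_{l-k_0}f(x')+\Delta^u_{l-1-k_0}f(x')\right],\qquad I\in\cd_l.$$

In the inhomogeneous setting, complete the sequence by $f_l:=0$ for $l<k_0$ and
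$f_{k_0}:=\Pi_{k_0}f$. By \eqref{cI}, we may take $a(I):=C\inf_I(|f|+\Delta_0^uf)$ for
$I\in\cd_{k_0}$. Then $f=\sum_lf_l$ almost everywhere.

In the homogeneous setting, the argument used for $f_l$ also gives
$$|\Pi_kf(x)-\Pi_kf(x_0)|\ls[d(x,x_0)/\delta^k]^\kappa a_k(x_0)
\qquad\text{if } d(x,x_0)\le\delta^k.$$
By \eqref{neg}, this tends to zero as $k\to-\infty$. So $f$ is the sum of $\{f_l\}$ modulo a
constant. In both settings, $\|a\|\ls\|f\|_{\cl^u}$.

(ii) Let $f$ be the sum of a sequence dominated by $a$. By \eqref{keyeq},
$$\Delta_k^uf\ls(S\cn a)_k+(\cn U_{u,1}a)_k\qquad\text{almost everywhere}.$$
In the inhomogeneous setting we also have $|f|\le(Sa)_0$. Proposition \ref{open} gives
$\|f\|_{\cl^u}\ls\|a\|$. Together with (i), this proves (ii).

(iii) For a finite step sequence $a$, let
\begin{equation}\label{pos}
f_l:=\sum_{I\in\cd_l}a(I)\varphi_I\ge a_l,\qquad f:=\sum_lf_l\in C_b^\eta.
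\end{equation}
The sequence $\{f_l\}$ is dominated by $C\cn a$, so $\|f\|_\chh\ls\|a\|$. By \eqref{tail} and the
hypothesis,
$$\|U_{u,1}a\|\le\|\{E_k^uf_{>k}\}_k\|\ls\|a\|.$$
Now apply Proposition \ref{open}.
\end{proof}

In the next two lemmas, $(p,q)$ is admissible. For $\lambda\ge0$ put
$$Z_\lambda a:=S(a^*)+\sum_{n\ge1}\delta^{n\lambda}(T_n^1a)^*.$$
By Proposition \ref{growth} and \eqref{tri}, $Z_\lambda$ is bounded if $s+\lambda>\sigma(1)$. Since
$\sigma(1)\le\omega(1/p_*-1)_+<\kappa$, the operator $Z_\kappa$ is \emph{always} bounded.

\begin{lemma}\label{int}
If $\{f_l\}$ is dominated by $a$, then
\begin{align}
\int R_\kappa(x,y;k)|f_l(y)-f_l(x)|\,d\mu(y)&\ls\delta^{(k-l)\theta}a_l^*(x)&&(l\le k),\label{coarse}\\
\int R_\kappa(x,y;k)a_l(y)\,d\mu(y)&\ls(T^1_{l-k}a)_k^*(x)&&(l\ge k).\label{fine}
\end{align}
The second estimate holds for every step sequence $a$.
\end{lemma}

\begin{proof}
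Where $d(x,y)\le\delta^l$, the integrand in \eqref{coarse} is at most
$\delta^{(k-l)\theta}a_l(x)R_{\kappa-\theta}(x,y;k)$. Elsewhere it is
$\ls\delta^{(k-l)\kappa}R_\kappa(x,y;l)[a_l(x)+a_l(y)]$. Integrating gives \eqref{coarse}.
For \eqref{fine}, note that $R_\kappa(x,\cdot;k)$ is comparable to a constant on each cube of
$\cd_k$. So $a_l$ may be replaced by $E_k^1a_l$.
\end{proof}

For $x\in I\in\cd_k$, let $P_kf(x):=\int\varphi_If\,d\mu\big/\int\varphi_I\,d\mu$. The kernel of
$P_{k+1}-P_k$ at $x$ is a test function.

\begin{lemma}\label{dec}
Every $f\in\ca$ equals $\sum_lf_l$ in the sense of distributions, where $\{f_l\}$ is dominated by
a step sequence $a$ with $\|a\|\ls\|f\|_\ca$. If also $f\in C_b^\eta$, then
$\|\{f-P_kf\}_k\|\ls\|f\|_\ca$.
\end{lemma}

\begin{proof}
Fix $r<p_*$. In Lemma \ref{crf}, for $l>N$, choose $y_J$ with
$|Q_lf(y_J)|\le\av{Q_lf}{J,r}$. For $I\in\cd_l$ put $b(I):=\max_{J\in\ch_{j_0}(I)}|c_J|$. Then
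$b_l\ls M_r(G_lf)$ for all $l$, so $\|b\|\ls\|f\|_\ca$. The functions
$f_l:=\sum_{J\in\cd_{l+j_0}}\mu(J)c_Jm_J$ are dominated by $a:=Cb^*$. By \eqref{fine}, each $a_l$ is
integrable against every test function, so the series defining $f_l$ also converges in the
sense of distributions. This proves the first assertion.

Let $\psi$ be the kernel of $P_{k+1}-P_k$ at $x$, and put $V:=\mu(B(x,\delta^k))$. Then $\psi$ is
supported in $B(x,C\delta^k)$, has integral zero, and satisfies
$$|\psi|\ls V^{-1},\qquad|\psi(y)-\psi(y')|\ls V^{-1}\min\{1,d(y,y')/\delta^k\}^\eta.$$
We claim that, for $l>k$ and $J\in\cd_{l+j_0}$,
\begin{equation}\label{orth}
\Big|\int\psi m_J\,d\mu\Big|\ls\delta^{(l-k)\kappa}R_\kappa(x,y_J;k).
\end{equation}
If $l\le N$, then $l-k$ is bounded, and the size estimates suffice. If
$d(x,y_J)\ge2A_0C\delta^k$, then $|m_J|$ is itself bounded by the right side on the support of
$\psi$. In the remaining case, we use $\int m_J\,d\mu=0$ to subtract $\psi(y_J)$, and split $\cx$
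into annuli of radii $\delta^i$ around $y_J$. Since $\eta>\kappa$, this gives the bound
$$V^{-1}\sum_{i\le l}\min\{1,\delta^{(i-k)\eta}\}\,\delta^{(l-i)\kappa}\ls V^{-1}\delta^{(l-k)\kappa}.$$
As $V^{-1}\sim R_\kappa(x,y_J;k)$ in this case, \eqref{orth} follows.

We now estimate $\int\psi f_l\,d\mu$. For $l\le k$, use $\int\psi\,d\mu=0$ and \eqref{coarse}. For
$l>k$, use \eqref{orth}, \eqref{fine} and $b\ls a$. Summing over $l$, we obtain
$|(P_{k+1}-P_k)f|\ls(Z_\kappa a)_k$. If $f\in C_b^\eta$, then $P_if\to f$ pointwise as $i\to\infty$.
Hence $|f-P_kf|\ls(SZ_\kappa a)_k$, which proves the second assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{AH}]
(i) Here $Z_0$ is bounded. Let $\{f_l\}$ be dominated by $a$ with $\|a\|<\infty$. By Lemma \ref{int},
$$\sum_l\int R_\kappa(x_0,y;0)|f_l(y)-e_l|\,d\mu(y)\ls(Z_0a)_0(x_0)<\infty.$$
So the sum $f$ of $\{f_l\}$ is integrable against all test functions, and $f=\sum_lf_l$ in the
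sense of distributions. In particular, $Q_kf=\sum_lQ_kf_l$. For $l<k$ we use the cancellation of
$Q_k$ and \eqref{coarse}. For $l\ge k$ we use \eqref{fine}. This gives $|Q_kf|\ls(Z_0a)_k$, and hence
$\|f\|_\ca\ls\|a\|$.

Conversely, decompose an element of $\ca$ by Lemma \ref{dec}. By the previous paragraph, it is
represented by the sum $f$ of the resulting sequence, and $\|f\|_\chh\le\|a\|\ls\|f\|_\ca$.

(ii) Let $a$ be finite, and define $f$ by \eqref{pos}. By hypothesis, $\|f\|_\ca\ls\|a\|$. Since
$f_l\ge a_l\ge0$ and $\varphi_I\ge\one_I$, estimate \eqref{keyeq} gives
$$(U_{1,1}a)_k\ls P_kf_{>k}\ls|P_kf-f|+(S\cn a)_k.$$
By Lemma \ref{dec}, $\|U_{1,1}a\|\ls\|a\|$. Proposition \ref{open} completes the proof.
\end{proof}

In the proof of Proposition \ref{AL} we need test functions with cancellation. Without reverse
doubling, they exist only at the places where a cube really splits.

\begin{proof}[Proof of Proposition \ref{AL}]
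Put $t:=\min\{u,1\}$. It suffices to prove that $s>\sigma(t)$. Indeed, this is the claim if $u\le1$.
If $u>1$, it gives $\ca=\chh$ by Proposition \ref{AH}(i), and then Proposition \ref{LH}(iii) gives
$s>\sigma(u)$. By Proposition \ref{open}, it is enough to show that $\|U_{t,2}a\|\ls\|a\|$ for every
finite step sequence $a$.

\emph{Step 1: removing repeated cubes.} Call $J\in\cd$ \emph{new} if it has a parent in $\cd$ and
differs from that parent as a set. For new $J$, let $b(J)^2$ be the sum of $a(J')^2$ over all
$J'\preceq J$ that coincide with $J$ as sets. Put $b(J):=0$ for all other cubes. Then $b$ is finite,
and $b\le Sa$, so $\|b\|\ls\|a\|$.

Let $x,y\in I\in\cd_k$. A cube of level $l>k$ containing $y$ coincides as a set either with $I$, or
with a new cube of some level in $(k,l]$. Therefore
$$\sum_{l>k}a_l(y)^2\le\sum_{l>k}a_l(x)^2+\sum_{l>k}b_l(y)^2,
\qquad\text{and so}\qquad U_{t,2}a\ls Sa+U_{t,2}b.$$
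It remains to prove that $\|U_{t,2}b\|\ls\|b\|$.

\emph{Step 2: test functions.} Each new $J$ has a sibling $J''\ne J$. With the functions in
\eqref{bump}, put
$$\psi_J:=\phi_J-\frac{\int\phi_J\,d\mu}{\int\phi_{J''}\,d\mu}\,\phi_{J''}.$$
This function is uniformly bounded, vanishes outside the parent of $J$, has integral zero, and
equals $1$ on $B_J$. For signs $\epsilon_J\in\{-1,1\}$, let
$$g_l:=\sum_{J\in\cd_l\text{ new}}\epsilon_Jb(J)\psi_J,\qquad g:=\sum_lg_l\in C_b^\eta.$$
The sequence $\{g_l\}$ is dominated by $C\cn b$. For $l>k$, the cancellation of $\psi_J$ and
\eqref{Q} give
$$|Q_kg_l(x)|\ls\delta^{(l-k)\eta}\sum_{J\in\cd_l}\mu(J)b(J)R_\kappa(x,z_J;k)
\ls\delta^{(l-k)\kappa}(T^1_{l-k}b)_k^*(x).$$
For $l\le k$ we use Lemma \ref{int} as in the proof of Proposition \ref{AH}(i). Thus
$|Q_kg|\ls(Z_\kappa\cn b)_k$, and $\|g\|_\ca\ls\|b\|$. The hypothesis and \eqref{tail} now yield
\begin{equation}\label{signs}
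\|\{E_k^tg_{>k}\}_k\|\ls\|b\|\qquad\text{uniformly in the signs}.
\end{equation}

\emph{Step 3: averaging over the signs.} Let $\rho\le\min\{t,p,q\}$. For non-negative sequences $h$,
the functional $h\mapsto\|\{E_k^t(h_k^{1/\rho})\}_k\|^\rho$ is a mixed Lebesgue norm with exponents
$t/\rho,\,p/\rho,\,q/\rho\ge1$. Hence it is convex. Take independent uniformly distributed signs, and
let $\mathbb E$ denote the expectation. By convexity and \eqref{signs},
$$\left\|\left\{E_k^t\left[(\mathbb E|g_{>k}|^\rho)^{1/\rho}\right]\right\}_k\right\|\ls\|b\|.$$
By Khintchine's inequality,
$$(\mathbb E|g_{>k}|^\rho)^{1/\rho}\gtrsim\Big[\sum_{l>k}\sum_{J\in\cd_l}b(J)^2\one_{B_J}\Big]^{1/2}.$$
Finally, fix $r<t$. We have $\one_J\ls M_r\one_{B_J}$. For $I\in\cd_k$, apply Lemma \ref{max}(i) on
$L^t(\ell^2)$ to the functions $b(J)\one_{B_J}$ with $J\subset I$ of level greater than $k$. It shows that
the $L^t$ average over $I$ of the last square function is $\gtrsim(U_{t,2}b)(I)$. Hence
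$\|U_{t,2}b\|\ls\|b\|$, as required.
\end{proof}

The three propositions combine to give the main result.

\begin{theorem}\label{main}
Let $\cx$ be a space of homogeneous type, $\beta,\gamma\in(0,\eta)$,
$s\in(0,\min\{\beta,\gamma\})$ and $u\in(0,\infty]$, and let $(p,q)$ be admissible. Let $\ca$ be one of
$\dot B^s_{p,q}(\cx)$, $\dot F^s_{p,q}(\cx)$, $B^s_{p,q}(\cx)$ and $F^s_{p,q}(\cx)$. Assume that $p<\infty$
for the $F$-spaces and that $\mu(\cx)=\infty$ for the homogeneous spaces. Let $\cl^u$ be the
corresponding Lipschitz-type space. Then the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $s>\sigma(\max\{u,1\})$, with $\sigma$ as in \eqref{sigma};
\item[\rm(ii)] $\ca=\cl^u$ with equivalent quasi-norms;
\item[\rm(iii)] $\|f\|_\ca\sim\|f\|_{\cl^u}$ on $C_b^\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\sigma$ is non-decreasing, (i) says that $s>\sigma(u)$ and $s>\sigma(1)$. Then $\cl^u=\chh=\ca$ by
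Propositions \ref{LH}(ii) and \ref{AH}(i), which is (ii).

A locally integrable function is determined by its integrals against the test functions in
$C_b^\eta$ (modulo constants in the homogeneous setting). So (ii) implies (iii).

Assume (iii). Proposition \ref{AL} gives $s>\sigma(u)$. By Proposition \ref{LH}(ii), we then have
$\|f\|_\ca\ls\|f\|_{\cl^u}\ls\|f\|_\chh$ on $C_b^\eta$. Proposition \ref{AH}(ii) gives $s>\sigma(1)$.
\end{proof}

\begin{remark}
In the ranges of \cite[Theorems 4.13 and 5.8]{whyy} one has $\sigma(\max\{u,1\})=0$, so Theorem
\ref{main} contains both theorems. It also shows that $\dot B^s_{p,q}(\cx)=\dot L(s,p,q;\cx)$ holds, for
admissible $p$, exactly when $s>\omega_*(1/p-1)_+$. Thus the lower bound in
\cite[Proposition 4.6(ii)]{whyy}, whose role is questioned in \cite[Remark 4.8]{whyy}, can be dropped.
\end{remark}

In the homogeneous setting, let $\dot{\mathcal M}$ be the Haj\l asz--Besov space ($B$-case) or the
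Haj\l asz--Triebel--Lizorkin space ($F$-case) of \cite{kyz,awyy}. Up to equivalence, its quasi-norm is
the infimum of $\|g\|$ over all non-negative sequences $g$ such that, outside a null set,
$$|f(x)-f(y)|\le g_k(x)+g_k(y)\qquad\text{whenever }\delta^{k+1}\le d(x,y)<\delta^k.$$

\begin{corollary}\label{haj}
Let $\mu(\cx)=\infty$ and $s\in(0,\kappa)$.
\begin{enumerate}
\item[\rm(i)] For arbitrary $p,q$ and $u$, one has $\dot{\mathcal M}=\cl^u$ if and only if $s>\sigma(u)$.
\item[\rm(ii)] For admissible $(p,q)$, one has $\dot{\mathcal M}=\ca$ if and only if $s>\sigma(1)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Propositions \ref{LH} and \ref{AH}, it suffices to show that $\dot{\mathcal M}=\chh$. The inclusion
$\chh\subset\dot{\mathcal M}$ follows from \eqref{keyeq} and $|f_{>k}|\le(Sa)_k$. Conversely, let
$f\in\dot{\mathcal M}$ with a sequence $g$ as above, and let $r<p_*$. Splitting the ball in \eqref{delta}
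into annuli, as in \cite{gkz}, gives
$$(\Delta_k^rf)^r\ls\sum_{l:\ \delta^{l+1}<\widetilde C\delta^k}\left[g_l^r+(M_rg_l)^r\right].$$
By \eqref{tri} and the boundedness of $M_r$, we get $\dot{\mathcal M}\subset\cl^r$. Finally,
$\cl^r\subset\chh$ by Proposition \ref{LH}(i).
\end{proof}

\section{Examples}\label{s6}

By Lemma \ref{dimlem}, the dimensions may be computed with any convenient system of cubes.

\begin{example}
Let $\mu$ be Ahlfors $n$-regular with $n>0$. Then $\Lambda_j(I)\sim\delta^{-jn}$ for all cubes $I$. The
family of all cubes is not Carleson, so $\omega_\circ=\omega_*=n$. Thus, within the range of Theorem
\ref{main}, condition \eqref{old} is necessary and sufficient on every Ahlfors regular space.
\end{example}

The next result shows that the two dimensions can be far apart. It is a form of the Carleson
summation conditions for $A_\infty$ weights in \cite{fkp,buc}. We include a short proof.

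\begin{proposition}
Let $\cx=\rn$ with the Euclidean metric, and let $d\mu=w\,dx$ with $w\in A_\infty(\rn)$. Then
$\omega_\circ=n$ in both settings.
\end{proposition}

\begin{proof}
We use the standard dyadic cubes. Every cube satisfies $\Lambda_j(I)\ge2^{jn}$, so
$\Lambda_j^\circ\ge2^{jn}$. For the opposite bound, put
$$\Phi(I):=\int_Iw\log\frac{|I|\,w}{\mu(I)}\,dx.$$
Jensen's inequality and the reverse H\"older inequality give $0\le\Phi(I)\ls\mu(I)$. With
$\pi_J:=\mu(J)/\mu(I)$, we have
$$\Phi(I)-\sum_{J\in\ch_j(I)}\Phi(J)=\mu(I)\sum_{J\in\ch_j(I)}\pi_J\log(2^{jn}\pi_J).$$
The last sum is non-negative, and it vanishes only if all $\pi_J$ equal $2^{-jn}$. By compactness, it is
at least some $c_j>0$ when $\Lambda_j(I)>2^{jn+1}$. Sum the identity over all $I\preceq I_0$ whose level
lies in one residue class modulo $j$. The left side telescopes, and its sum is $\ls\mu(I_0)$. Hence
$\{I:\Lambda_j(I)>2^{jn+1}\}$ is a Carleson family, and $\Lambda_j^\circ\le2^{jn+1}$.
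\end{proof}

\begin{example}
Let $w(x):=|x|^\alpha$ with $\alpha>-n$. Then $\mu(B(x,r))\sim r^n(r+|x|)^\alpha$, so
$\omega_*=n+\alpha_+$, while $\omega_\circ=n$. Consider the Triebel--Lizorkin spaces of
$(\rn,|\cdot|,w\,dx)$, with all averages taken with respect to $\mu$. In the range of Theorem \ref{main},
and for $u\ge1$, they are characterized by $\Delta_k^u$ exactly when
$$s>\max\left\{0,\ (n+\alpha_+)\left(\frac1p-\frac1u\right),\ n\left(\frac1q-\frac1u\right)\right\}.$$
For $n=1$, $\alpha=3$, $p=u=4$ and $q=2$, this reads $s>1/4$. Since $\omega\ge4$, the condition
$s>\omega(1/q-1/u)$ would require $s>1$.
\end{example}

\begin{example}
The number $\omega_\circ$ depends on the measure and not only on the metric. Let $\cx:=\{0,1\}^\nn$ with
$d(x,y):=2^{-\min\{i:\,x_i\ne y_i\}}$. Let $\mu$ be the Bernoulli measure with weights $\xi\in(0,1/2]$ and
$1-\xi$. Take the cylinders as cubes, in the inhomogeneous setting. Then $\Lambda_j(I)=\xi^{-j}$ for every
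cube $I$. Therefore $\omega_\circ=\omega_*=\log_2(1/\xi)$, which can be any number in $[1,\infty)$.
\end{example}

\begin{thebibliography}{99}\small

\bibitem{awyy} R. Alvarado, F. Wang, D. Yang and W. Yuan, Pointwise characterization of Besov and
Triebel--Lizorkin spaces on spaces of homogeneous type, Studia Math. 268 (2023); arXiv:2201.10196.

\bibitem{ah} P. Auscher and T. Hyt\"onen, Orthonormal bases of regular wavelets in spaces of
homogeneous type, Appl. Comput. Harmon. Anal. 34 (2013), 266--296.

\bibitem{buc} S. M. Buckley, Summation conditions on weights, Michigan Math. J. 40 (1993), 153--170.

\bibitem{bur} D. L. Burkholder, Martingale transforms, Ann. Math. Statist. 37 (1966), 1494--1504.

\bibitem{cs} M. Christ and A. Seeger, Necessary conditions for vector-valued operator inequalities in
harmonic analysis, Proc. London Math. Soc. (3) 93 (2006), 447--473.

\bibitem{cw} R. R. Coifman and G. Weiss, Analyse Harmonique Non-Commutative sur Certains Espaces
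Homog\`enes, Lecture Notes in Math. 242, Springer, 1971.

\bibitem{da} R. Datko, Extending a theorem of A. M. Liapunov to Hilbert space, J. Math. Anal. Appl. 32
(1970), 610--616.

\bibitem{ds} G. David and S. Semmes, Analysis of and on Uniformly Rectifiable Sets, Amer. Math. Soc., 1993.

\bibitem{fkp} R. Fefferman, C. Kenig and J. Pipher, The theory of weights and the Dirichlet problem for
elliptic equations, Ann. of Math. (2) 134 (1991), 65--124.

\bibitem{fh} J. M. Fraser and D. Howroyd, On the upper regularity dimensions of measures, Indiana Univ.
Math. J. 69 (2020); arXiv:1706.09340.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces,
J. Funct. Anal. 93 (1990), 34--170.

\bibitem{gkz} A. Gogatishvili, P. Koskela and Y. Zhou, Characterizations of Besov and Triebel--Lizorkin
spaces on metric measure spaces, Forum Math. 25 (2013), 787--819; arXiv:1106.2561.

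\bibitem{gly} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on
spaces of homogeneous type, Math. Scand. 104 (2009), 296--310.

\bibitem{hmy} Y. Han, D. M\"uller and D. Yang, A theory of Besov and Triebel--Lizorkin spaces on metric
measure spaces modeled on Carnot--Carath\'eodory spaces, Abstr. Appl. Anal. 2008, Art. ID 893409.

\bibitem{hlyy} Z. He, L. Liu, D. Yang and W. Yuan, New Calder\'on reproducing formulae with exponential
decay on spaces of homogeneous type, Sci. China Math. 62 (2019), 283--350.

\bibitem{hn} L. I. Hedberg and Y. Netrusov, An axiomatic approach to function spaces, spectral synthesis,
and Luzin approximation, Mem. Amer. Math. Soc. 188 (2007), no. 882.

\bibitem{hov} M. Hovemann, Triebel--Lizorkin--Morrey spaces and differences, Math. Nachr. 295 (2022).

\bibitem{hw} M. Hovemann and M. Weimar, Oscillations and differences in Triebel--Lizorkin--Morrey spaces,
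arXiv:2306.15239.

\bibitem{hk} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math.
126 (2012), 1--33.

\bibitem{ht} T. Hyt\"onen and O. Tapiola, Almost Lipschitz-continuous wavelets in metric spaces via a new
randomization of dyadic cubes, J. Approx. Theory 185 (2014), 12--30.

\bibitem{kyz} P. Koskela, D. Yang and Y. Zhou, Pointwise characterizations of Besov and Triebel--Lizorkin
spaces and quasiconformal mappings, Adv. Math. 226 (2011), 3579--3621.

\bibitem{my} D. M\"uller and D. Yang, A difference characterization of Besov and Triebel--Lizorkin spaces on
RD-spaces, Forum Math. 21 (2009), 259--298.

\bibitem{t06} H. Triebel, Theory of Function Spaces III, Birkh\"auser, 2006.

\bibitem{whhy} F. Wang, Y. Han, Z. He and D. Yang, Besov and Triebel--Lizorkin spaces on spaces of homogeneous
type with applications to boundedness of Calder\'on--Zygmund operators, Dissertationes Math. 565 (2021);
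arXiv:2012.13035.

\bibitem{whyy} F. Wang, Z. He, D. Yang and W. Yuan, Difference characterization of Besov and
Triebel--Lizorkin spaces on spaces of homogeneous type, arXiv:2103.02390.

\end{thebibliography}

\end{document}
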